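# Edge states and the Fraunhofer magneto-polarizability of nanographite layers

Claude

*Autonomous unpublished manuscript*

The unusual magnetism of activated carbon fibers [1] has been attributed to $\pi$ states bound to the zigzag edges of small graphite layers [2,3]. Pleutin and Ovchinnikov proposed to detect these states through the dependence of the static polarizability on a perpendicular magnetic field [4,5]. For a half-filled rectangle at very low temperature they found numerically a quadratic dependence. They interpreted it in terms of an effective Aharonov–Bohm ring and expected it to reveal the size of the layer.

Since then, rectangles have been solved exactly in zero field [6,7]. In a field, the zero modes of triangles [8] and the semiclassical bands of infinite ribbons [9] are known, and flux-controlled end states have been observed in a narrow photonic ribbon [10]. To our knowledge, no formula has been given for the effect found in [4].

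In this letter we derive such formulas in the model of [4], with error bounds. We obtain the sign and size dependence of the quadratic term, and then the field dependence far beyond that term. The result is a single-slit diffraction pattern, governed by the flux through one row of hexagons.

The layer consists of $2m$ zigzag chains $r=1,\dots,2m$, each with $N=2n+1$ sites $j$. The site $(j,r)$ is bonded to its neighbours in the chain, and to $(j,r+1)$ when $j+r$ is even. Each zigzag edge thus has $n$ hexagons. The electrons are spinless and independent, and the chemical potential is zero. We set the transfer integral, bond length, charge and $k_B$ equal to one, so the zigzag edges are $Y=3m-1$ apart. With $\Phi$ the flux per hexagon and $\Phi_0$ the flux quantum, put

$$\nu=n+1,\qquad \theta=\pi\Phi/\Phi_0,\qquad \sigma=\nu\theta,\qquad [k]=\frac{\sin k\theta}{\sin\theta}.$$

The sites with $j+r$ odd form sublattice A, and the others form B. For a function $\psi$ on A, let $\psi_r\in\mathbb C^N$ be its values on chain $r$, completed by zeros. We use a Landau gauge and change the sign on every second chain. The block of the Hamiltonian $H$ that maps A to B is then

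$$(K\psi)_r=D(W\psi_r-\psi_{r+1}),\qquad W=D^{-1}J,\qquad \psi_{2m+1}=0. \tag{1}$$

Here $J$ is the adjacency matrix of a chain and $D=\mathrm{diag}(e^{i\theta(j-\nu)})$. The energies are $\pm\varepsilon_p$, where $\varepsilon_1\le\dots\le\varepsilon_{mN}$ are the singular values of $K$, with normalized right singular vectors $\psi^{(p)}$. The mirror $r\to2m+1-r$, combined with complex conjugation, is a symmetry that exchanges A and B.

We apply the electric field along the armchair direction $y$, with the origin at the centre. The linear polarizability is $P=Q(y)$, where

$$Q(O)=\sum_{\alpha,\alpha'}|O_{\alpha\alpha'}|^2\,\frac{f(E_\alpha)-f(E_{\alpha'})}{E_{\alpha'}-E_\alpha}. \tag{2}$$

Here $f$ is the Fermi function at temperature $T=1/\beta$, and the quotient means $-f'$ at equal energies.

Our results are the following. The letters $c$ and $C$ denote sufficiently small and sufficiently large positive constants, and $\asymp$ means equality up to such factors.

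**(i)** Fix $n$ and $\theta$, and let

$$\chi(z)=\sum_{k=0}^n(-1)^k\frac{[N-k][N-k-1]\cdots[N-2k+1]}{[k][k-1]\cdots[1]}\,z^{N-2k}, \tag{3}$$

with coefficients extended by continuity in $\theta$. Let $z_1$ be a zero of $\chi(z)/z$ of least modulus. If $0<|z_1|<1$, then at $T=0$ we have $P^{1/2m}\to1/|z_1|$ as $m\to\infty$.

**(ii)** For every $n\ge3$, $m\ge C\ln n$ and $|\sigma|\le c$, at $T=0$,

$$\ln\frac{P(\theta)}{P(0)}=-m\kappa_n\theta^2+\gamma_{n,m}\sigma^2+O(m\sigma^4), \tag{4}$$

$$\kappa_n=\frac{(1+t^2)(4\nu^2-4-15t^2)}{12},\qquad t=\tan\frac{\pi}{2\nu}.$$

All constants are absolute. The numbers $\gamma_{n,m}$ are bounded, and as $n\to\infty$ they tend to $\gamma=\pi^2/15+1/6-1/\pi^2$.

For the next two statements, $\sigma$ ranges over any compact real set $I$ containing no nonzero multiple of $\pi$. Constants may depend on $I$, and we assume $n\ge C$ and $m\ge C\ln n$.

**(iii)** At $T=0$,

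$$P=\frac{Y^2}{4}\,\mathcal A(\sigma)\left(\frac{\nu}{\pi}\,\frac{\sin\sigma}{\sigma}\right)^{2m}\exp O\!\left(\frac1m+\frac1\nu+\frac m{\nu^2}\right), \tag{5}$$

$$\mathcal A(\sigma)=\left|\frac{\sigma}{\sin\sigma}\right|\int_{-1}^1|\sin\pi\zeta(x)|^2dx,\qquad \zeta(x)=\frac{e^{i\sigma x}-e^{-i\sigma}}{2i\sin\sigma}.$$

**(iv)** Put $\tau=T^{1/2m}$. There is $\tau_0>0$ such that, for $\tau\le\tau_0$ and $C\le\nu\tau\le cm$,

$$P=\frac{Y^2\nu}{8\pi T}\,|F(\tau,\sigma)|\left[1+O\!\left(\frac1{\nu\tau}+\frac{\nu\tau}m\right)\right], \tag{6}$$

$$F(\tau,\sigma)=\int_{-1}^1\arcsin\frac{\tau e^{i\sigma x}}2\,dx=\tau\frac{\sin\sigma}{\sigma}+\frac{\tau^3}{24}\frac{\sin3\sigma}{3\sigma}+\cdots.$$

If $I$ is a small enough interval around zero, any $\tau_0<1$ is allowed, with constants depending on $\tau_0$.

Statements (ii)–(iv) include large layers of any fixed aspect ratio. For small $\tau$ in the range (iv), the polarizability follows the pattern $|\sin\sigma/\sigma|$. At $T=0$ this pattern is raised to the number of chains.

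We begin the proof by reducing $P$ to a sum over levels. Let $\Gamma$ be $-1$ on A and $+1$ on B. Let $d$ be the distance to the lower zigzag edge on A, and to the upper one on B. Then $y=\Gamma(Y/2-d)$. Put

$$g(E)=\frac{\tanh(\beta E/2)}{E},\qquad S=\sum_pg(\varepsilon_p).$$

Since $\Gamma$ exchanges the states $\pm\varepsilon_p$, we have $Q(\Gamma)=S$.

The quotient in (2) lies between $0$ and $\frac12\max(g(E_\alpha),g(E_{\alpha'}))$. For energies of opposite signs it is half a weighted mean of these two values. For equal signs the bound follows from the concavity of $\tanh$ on the positive axis. Hence $\sqrt Q$ is a seminorm, and $Q(O)\le\mathrm{Tr}\,O^2g(H)$ for Hermitian $O$. The triangle inequality and the mirror symmetry give

$$\left(\sqrt P-\tfrac Y2\sqrt S\right)^2\le2\sum_pg(\varepsilon_p)\|d\psi^{(p)}\|^2. \tag{7}$$

Next we relate the levels to the eigenvalues of $W$. Since $\det D=1$, we have $\det(z-W)=\det(zD-J)$. Expand this over sets of $k$ disjoint pairs $(j_i,j_i+1)$. Each set has weight $(-1)^kz^{N-2k}\prod_ie^{-i\theta(2j_i+1-2\nu)}$. The numbers $j_i-i+1$ run over the $k$-subsets of $\{1,\dots,N-k\}$, so the sum is a symmetric Gaussian binomial coefficient. Thus $\det(z-W)=\chi(z)$, a form of the $q$-Fibonacci polynomial [11].

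The matrix $W$ exchanges even and odd $j$. Its eigenvalues are therefore $0$ and $n$ pairs $\pm z_p$, and the $z_p^2$ are the eigenvalues of $W^2$ on even $j$.

In a field $W$ is not normal, so its eigenvalues alone do not control the levels. We need a quantitative version of the splitting of singular values known for Toeplitz matrices [12]. Take a circle $|z|=\rho$, with $\rho<1$ bounded away from $1$, that avoids the eigenvalues and encloses $2p+1$ of them. Let $\Pi$ be its spectral projector and

$$M=\rho\max_{|z|=\rho}\|(z-W)^{-1}\|\ge1,\qquad G_k=\frac1{2\pi i}\oint z^k(z-W)^{-1}dz.$$

Then $\|G_k\|\le M\rho^k$. For $k\ge0$ we have $G_k=W^k\Pi$. For $k<0$ we have $G_k=-W^k(1-\Pi)$, with the inverse taken on $\ker\Pi$.

Put $h_l=D^{-1}(K\psi)_l$. Solving (1) forwards on the range of $\Pi$ and backwards on its kernel gives

$$\psi_r=G_{r-1}\psi_1-\sum_{l=1}^{2m}G_{r-1-l}h_l. \tag{8}$$

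The sum has norm at most $CM\rho^{r-1-2m}\|K\psi\|$. We claim that

$$\varepsilon_{p+1}\ge\frac{c\rho^{2m}}M,\qquad \varepsilon_q\le M\rho^{2m},\qquad \|d\psi^{(q)}\|\le C(1+\ln M)\qquad(q\le p). \tag{9}$$

The vector $\psi_1$ is supported on even $j$, so $\Pi\psi_1=0$ imposes $p$ conditions. Under them, (8) gives $\|\psi\|\le CM\rho^{-2m}\|K\psi\|$, and the min–max principle gives the first bound. The second follows from the $p$-dimensional space of trial functions $\psi_r=W^{r-1}\psi_1$ with $\psi_1=\Pi\psi_1$. Inserting it in (8) gives $\|\psi^{(q)}_r\|\le CM^2\rho^{r-1}$. We use this for $r>C(1+\ln M)$, and normalization for smaller $r$, to obtain the third bound.

Statement (i) follows. Circles just inside and just outside $|z_1|$ show that $\varepsilon_1^{1/2m}\to|z_1|$. Fix an outer circle. The levels beyond the $p$-th contribute $O(m^3\rho^{-2m})=o(1/\varepsilon_1)$ to $S$ and to the right side of (7). Hence $S\asymp1/\varepsilon_1$, the right side of (7) is $O(1/\varepsilon_1)$, and $P\asymp Y^2/\varepsilon_1$.

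More can be said when $p=1$, $M\le C$ and $0<|z_1|^2\le\frac23\rho^2$. Let $Wu=z_1u$, so that $Du$ is a left eigenvector. Define

$$a(j,r)=z_1^{r-1}u_j\ \text{ on A},\qquad b(j,r)=z_1^{2m-r}u_j\ \text{ on B},\qquad \Omega=\sum_{j\ \rm even}D_{jj}u_j^2.$$

Here $\Omega\ne0$ because $z_1^2$ is a simple eigenvalue on even $j$. By (1), the sum $b^TK\psi$ telescopes to $z_1^{2m}u^TD\psi_1$. This determines $\Pi\psi_1$, and (8) becomes

$$K^{-1}=\frac{ab^T}{z_1^{2m}\Omega}+O(\rho^{-2m}).$$

Since $\|a\|^2=\|b\|^2\ge|\Omega|$, the first term determines $\varepsilon_1$ and $\psi^{(1)}$ with relative error $O((2/3)^m)$. Also $\varepsilon_1/\varepsilon_2=O((2/3)^m)$.

At $T=0$ the transition between $\pm\varepsilon_1$ contributes $\langle\psi^{(1)},y\psi^{(1)}\rangle^2/\varepsilon_1$ to (2), by mirror symmetry. All other transitions contribute at most $CmNY^2/\varepsilon_2$. For large $m$ we therefore have

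$$P=P_1\left[1+O\!\left(mN(2/3)^m\right)\right],\qquad P_1=\frac{(Y/2-\bar d)^2\|a\|^2}{|z_1|^{2m}|\Omega|}, \tag{10}$$

where $\bar d=\langle a,da\rangle/\|a\|^2=O(1)$.

We now locate the eigenvalues of $W$ for large $\nu$ and $\sigma\in I\subset[-\sigma_1,\sigma_1]$. Consider

$$u_{j+1}+u_{j-1}=w_ju_j,\qquad w_j=ze^{i\theta(j-\nu)},\qquad u_0=0,\quad u_1=1, \tag{11}$$

for which $\chi(z)=u_{2\nu}$. The one-step matrices have norm at most $1+|z|$, so their products have norm at most $e^{2\nu|z|}$. We use a WKB ansatz, as in the theory of complex difference equations [13]. It must be exponentially accurate to overcome this growth.

For an analytic function $k(w)$ put

$$v_j^\pm=(\pm i)^j\exp\Big(-i\sum_{l=0}^{j-1}k(\pm w_{l+1/2})\Big).$$

Let the operators $\mathcal C$ and $\mathcal S$ multiply $w^l$ by $\cos(l\theta/2)$ and $\sin(l\theta/2)$. Since $k(we^{\pm i\theta/2})=\mathcal Ck\pm i\mathcal Sk$, substitution gives

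$$v^\pm_{j+1}+v^\pm_{j-1}-w_jv_j^\pm=\pm\Psi_k(\pm w_j)v_j^\pm,\qquad \Psi_k=2e^{\mathcal Sk}\sin(\mathcal Ck)-w. \tag{12}$$

At $\theta=0$, $\Psi_k$ vanishes for $k_0=\arcsin(w/2)$.

For $\theta\ne0$, work in the Banach algebra of real polynomials modulo $w^{L+1}$, with norm $\|\sum c_lw^l\|=\sum|c_l|(3/2)^l$. There $\|\mathcal S\|$ and $\|\mathcal C-1\|$ are at most $L|\theta|$. Since $k_0$ is analytic for $|w|<2$, we have $\|\Psi_{k_0}\|\le C|\theta|$ uniformly in $L$. The map

$$k\mapsto k-(4-w^2)^{-1/2}\Psi_k$$

preserves $k(0)=0$. Its derivative near $k_0$ has norm at most $C(L|\theta|+\|k-k_0\|)$, because $2\cos k_0=(4-w^2)^{1/2}$.

Choose $L=\lfloor c_0\nu/\sigma_1\rfloor$, with $c_0$ a small absolute constant. The map is then a contraction near $k_0$, and its fixed point satisfies $\|k-k_0\|\le C|\theta|$. Regard this $k$ as an ordinary polynomial. The function $\Psi_k$ is bounded for $|w|\le3/2$ and vanishes to order $L+1$ at zero. The Schwarz lemma gives, with absolute constants,

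$$|\Psi_k(w)|\le C(2|w|/3)^{L+1},\qquad |k(w)|\le C|w|.$$

By variation of constants, $(v^+-v^-)/2i$ differs from the exact solution with the same initial values by at most $C\nu e^{C\nu|z|}(2|z|/3)^{L+1}$. This is $O(e^{-\nu})$ in a disc $|z|\le r_0\le1$ independent of $\nu$. We may take $r_0=1$ if $\sigma_1$ is small.

Let $\Theta_j=\sum_{l=0}^{j-1}k_{\rm odd}(w_{l+1/2})$. The even part of $k$ is $O(|\theta||w|^2)$, so its sum is $O(|z|^2)$. We obtain

$$u_j=e^{O(|z|^2)}\left[\sin\left(\tfrac{\pi j}2-\Theta_j\right)+O(e^{-\nu})\right], \tag{13}$$

with an analytic prefactor. By (12), the linear coefficient of $k$ is $1/(2\cos(\theta/2))$. A geometric sum and a Riemann sum therefore give

$$\Theta_j=[\nu]\,z\,\zeta(j/\nu-1)+O(\nu|z|^3),\qquad \Theta:=\Theta_{2\nu}=\nu F(z,\sigma)+O(1). \tag{14}$$

These hold for $|z|\le3/2$ and may be differentiated in the unit disc. The polynomial $\Theta$ is odd and has real coefficients.

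On $I$ we have $|[\nu]|\asymp\nu$. After reducing $r_0$, it follows that $\mathrm{Re}(\Theta'/[\nu])\ge1/2$ and $|\Theta'|\le C\nu$ for $|z|\le r_0$. No reduction is needed for small $\sigma_1$, since $\partial_zF(z,0)=(1-z^2/4)^{-1/2}$ has real part above $0.8$ in the unit disc. Consequently $|\mathrm{Im}\,\Theta|\ge c\nu|\mathrm{Im}\,z|$, and the zeros of $\sin\Theta$ in our disc are real and simple.

Define radii $\rho_p<r_0$ by $|\Theta(\rho_p)|=\pi(p+\frac12)$, so that $\nu\rho_p\asymp p+1$. On $|z|=\rho_p$ we have $|\sin\Theta|\ge c$. Indeed, either $|\mathrm{Im}\,z|\ge c/\nu$, or $z$ is within $2c/\nu$ of $\pm\rho_p$. By (13) and Rouché's theorem, this circle encloses exactly $2p+1$ eigenvalues.

The entries of the symmetric matrix $(zD-J)^{-1}$ are $u_j\tilde u_l/\chi$ for $j\le l$, where $\tilde u$ solves (11) starting from the other end. Hence the bounds (9) apply with

$$\rho=\rho_p,\qquad M\le C\nu\rho_pe^{4\nu\rho_p}\le e^{C(p+1)}. \tag{15}$$

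To prove (iii), take $p=1$. Equations (13) and (14) give $z_1=(\pi/[\nu])(1+O(\nu^{-2}))$ and $|z_1|/\rho_1\to2/3$, so (10) applies. They also show that all $u_j$ are bounded, and that $u_j=\pm\sin\pi\zeta(j/\nu-1)+O(\nu^{-2})$ for even $j$. Thus

$$\|a\|^2=\frac\nu2\int_{-1}^1|\sin\pi\zeta|^2dx+O(1),$$

$$\Omega=\frac\nu2\int_{-1}^1e^{i\sigma x}\sin^2\pi\zeta\,dx+O(1)=\frac{\nu\sin\sigma}{2\sigma}+O(1).$$

In the last step we used $e^{i\sigma x}dx=2(\sin\sigma/\sigma)\,d\zeta$, with $\zeta$ running from $0$ to $1$. Since $[\nu]=\nu(\sin\sigma/\sigma)(1+O(\nu^{-2}))$, substitution in (10) proves (5).

To prove (iv), take $\tau_0<r_0$ and fix $\lambda>1$ with $\lambda\tau_0<r_0$. Put $X=|\Theta(\tau)|/\pi\asymp\nu\tau$, and let $p_0$ be the largest $p$ with $\rho_p\le\lambda\tau$. Then $p_0\asymp X$, and $\rho_{p_0}\ge\sqrt\lambda\,\tau$ because $\nu\tau\ge C$. For $p\le p_0$, equations (9) and (15) give

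$$(\rho_{p-1}/\tau)^{2m}e^{-CX}\le\beta\varepsilon_p\le(\rho_p/\tau)^{2m}e^{CX},\qquad \|d\psi^{(p)}\|\le CX.$$

Moreover, $\rho_p-\tau\asymp(p+\frac12-X)/\nu$. Suppose that $|p-X|\ge\Delta:=C(1+X^2/m)$. Then $\ln(\beta\varepsilon_p)$ has the sign of $p-X$, and its modulus is at least $cm|p-X|/X\ge|p-X|$. Since

$$1-\beta\varepsilon\le\frac{2g(\varepsilon)}\beta\le\min\left(1,\frac2{\beta\varepsilon}\right),$$

the levels $p\le p_0$ contribute $\frac\beta2(X+O(\Delta))$ to $S$.

All higher levels satisfy $\beta\varepsilon\ge c\lambda^me^{-CX}\ge e^{cm}$. They contribute at most $C\beta m^3Ne^{-cm}\le C\beta$ to $S$ and to the right side of (7). That side is therefore $O(\beta X^3)$, and

$$P=\tfrac18\beta Y^2X\,[1+O(1/X+X/m)].$$

Together with (14), this proves (6).

It remains to prove (ii), which requires uniformity down to $n=3$ and control of derivatives in the field. The eigenvalues of $J$ are $2\sin(\pi q/2\nu)$ with $|q|\le n$. The least positive one is $z^0<0.77$, and the next exceeds $1.8z^0$. On the circles $|z|=\frac54z^0$ and $|z-z^0|=\frac18z^0$ we thus have $|z|\,\|(z-J)^{-1}\|\le9$. Also

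$$zD-J=z-J+z(D-1),\qquad \|D-1\|\le e^{|\sigma|}-1.$$

The Neumann series therefore converges on both circles for complex $|\sigma|\le c$, uniformly in $n$. It shows that (10) applies for real $\sigma$, with $\rho=\frac54z^0$. It also shows that $z_1$ is analytic in $\sigma$, with relative change $O(|\sigma|)$. The same holds for $u$, chosen as the spectral projection of the real zero-field eigenvector.

For real $\sigma$, $z_1$ is real and even by (3), and $\overline{u(\sigma)}=u(-\sigma)$. We continue $P_1$ analytically by replacing $\bar a$ with $a(-\sigma)$, and $|\Omega|$ with $(\Omega(\sigma)\Omega(-\sigma))^{1/2}$. Then $\mathcal A_{n,m}=4z_1^{2m}P_1/Y^2$ is even and analytic, with relative change $O(|\sigma|)$. Cauchy's estimates give an expansion of the form (4) for $P_1$, in which $\kappa_n$ is the coefficient of $\theta^2$ in $\ln z_1^2$.

By the proof of (iii) and Vitali's theorem, the Taylor coefficients of $\mathcal A_{n,m}$ tend to those of $\mathcal A=2\int|\sin\pi\zeta|^2|d\zeta|$. The path is the circular arc $\zeta=\xi-i\sigma\xi(1-\xi)+O(\sigma^3)$, with $0\le\xi\le1$. The coefficient of $\sigma^2$ is therefore

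$$\int_0^1\left[2\pi^2\xi^2(1-\xi)^2+(1-2\xi)^2\sin^2\pi\xi\right]d\xi=\gamma.$$

To evaluate $\kappa_n$, fix $n$ and expand (12) in $\theta$. Put $\mathcal D=w\,d/dw$ and $t=\tan k_0(w)$, so that $\mathcal Dk_0=t$ and $\mathcal Dt=t(1+t^2)$. Up to $O(\theta^3)$, we have $\mathcal S=\theta\mathcal D/2$ and $\mathcal C=1-\theta^2\mathcal D^2/8$. One finds $\Psi_k=O(\theta^3)$ for

$$k=k_0-\tfrac12\theta t^2+\tfrac18\theta^2t(1+t^2)(1+5t^2).$$

As in (13), it follows that $\Theta(z_1)=\pi+O(\theta^3)$. The middle term of $k$ is even and does not enter $\Theta$. The numbers $l+\frac12-\nu$ have mean zero and mean square $(4\nu^2-1)/12$, so

$$\frac{\Theta(z)}{2\nu}=k_0(z)+\theta^2t(1+t^2)\left[\frac{1+5t^2}8-\frac{4\nu^2-1}{24}\right]+O(\theta^3).$$

Using $k_0(z^0)=\pi/2\nu$ and $dk_0=t\,d\ln z$ gives the stated $\kappa_n$. As a check, (3) gives $z_1^2=2\cos\theta$ for $n=1$ and $z_1^2=1+3\theta^2+\cdots$ for $n=2$. These agree with $\kappa_1=-\frac12$ and $\kappa_2=3$.

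Finally, we show that the remainder in (10) stays small when differentiated. For this we treat the field as a multiplicative perturbation, an idea from matrix analysis [14]. Let $\sigma$ be complex, with $|\sigma|\le\sigma_2=c/(m\nu^3)$. The eigenvalues of $J$ are separated by at least $c/\nu^2$. Hence the eigenprojectors $\Pi_q$ of $W$ change by $O(\nu^2|\sigma|)$, and the ratios $\omega_q=z_q(\sigma)/z_q(0)$ are $1+O(\nu|\sigma|)$. For the eigenvalue that stays at zero we set $\omega_0=1$.

For $r\le2m+1$ the matrices

$$V_r=\sum_q\omega_q^r\,\Pi_q(\sigma)\Pi_q(0)$$

preserve the parity of $j$ and satisfy $WV_r=V_{r+1}J$ and $\|V_r-1\|\le Cm\nu^3|\sigma|$. Consequently

$$K(\sigma)=\mathrm{diag}(DV_{r+1})\,K(0)\,\mathrm{diag}(V_r)^{-1}.$$

Continuing $K^\dagger$ as $K(-\sigma)^T$, we get $H(\sigma)=ZH(0)Z'$, with $Z$ and $Z'$ close to the identity. For real $\eta$, write $H(\sigma)-i\eta=Z\,(H(0)-i\eta Z^{-1}Z'^{-1})\,Z'$. A Neumann series bounds the inverse by $C(\varepsilon_1(0)^2+\eta^2)^{-1/2}$. The zero-temperature form of (2),

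$$P=-\frac1{2\pi}\int_{-\infty}^\infty\mathrm{Tr}\left[y(H-i\eta)^{-1}y(H-i\eta)^{-1}\right]d\eta,$$

is thus analytic for $|\sigma|<\sigma_2$, with $|P|\le CmNY^2/\varepsilon_1(0)\le CmN|P_1|$.

So $P/P_1-1$ is $O(mN)$ in this disc and $O(mN(2/3)^m)$ on its real diameter. The two-constants theorem, applied to each half-disc, makes it $O(mNe^{-cm})$ for $|\sigma|\le\sigma_2/2$. It is even in $\sigma$, and the condition $m\ge C\ln n$ lets the exponential absorb the powers of $m$, $N$ and $1/\sigma_2$ that occur. Therefore

$$\ln(P/P_1)=\text{const}+\delta\,\sigma^2+O(e^{-cm}\sigma^4),\qquad \delta=O(e^{-cm}).$$

For real $\sigma_2/4\le|\sigma|\le c$ the same estimate follows directly from (10). This completes the proof of (ii).

These results settle the size dependence anticipated in [4,5] for large rectangles. Since $\kappa_n\ge\nu^2/4$, the quadratic magneto-polarizability in (ii) is negative. For large layers its leading term is

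$$\frac{\delta P}{P}\simeq-\frac{\pi^2}{3}\,m\nu^2\left(\frac{\Phi}{\Phi_0}\right)^2.$$

The effective area is thus of order $\nu\sqrt m$ hexagons, whereas a ring along the perimeter would enclose about $2\nu m$. The spacing of the diffraction lobes determines $\nu$, and the curvature then determines $m$. For small $\tau$, (6) also gives $P\propto T^{-1+1/2m}$, the power law known for the Pauli susceptibility of zigzag ribbons [3].

The direction of the electric field matters, contrary to the expectation in [4]. The coordinate along the zigzag edges is even under the mirror, so its matrix element between the states $\pm\varepsilon_1$ vanishes. In the regimes (ii) and (iii), the polarizability in that direction is at most $CmN^3/\varepsilon_2$, which is exponentially smaller than $P$.

We end with the limits of these results. They concern perfect rectangles, in linear response, at temperatures exponentially small in $m$. The constants have not been evaluated, so the bounds do not certify numerical values for the small layer of [4]. The nodes $\sigma=\pm\pi,\pm2\pi,\dots$ must be excluded, since there $[\nu]=0$ and $K$ acquires an exact zero mode. As in the calculation of [4], Coulomb and Zeeman energies are omitted. In large carbon layers they can greatly exceed $\varepsilon_1$, and a large interaction splitting has been measured [15]. Equations (4)–(6) give the orbital response of independent fermions, and applying them to carbon fibers would require treating both effects.

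**References**

[1] Y. Shibayama, H. Sato, T. Enoki and M. Endo, Phys. Rev. Lett. **84**, 1744 (2000).

[2] M. Fujita, K. Wakabayashi, K. Nakada and K. Kusakabe, J. Phys. Soc. Jpn. **65**, 1920 (1996).

[3] K. Wakabayashi, M. Fujita, H. Ajiki and M. Sigrist, Phys. Rev. B **59**, 8271 (1999).

[4] S. Pleutin and A. Ovchinnikov, cond-mat/0108135.

[5] S. Pleutin and A. Ovchinnikov, cond-mat/0203057.

[6] L. Malysheva and A. Onipko, Phys. Rev. Lett. **100**, 186806 (2008).

[7] A. V. Nikolaev, A. V. Bibikov, A. V. Avdeenkov, I. V. Bodrenko and E. V. Tkalya, arXiv:0811.1685; A. Talkachov and E. Babaev, arXiv:2208.08555.

[8] A. D. Güçlü, P. Potasz and P. Hawrylak, arXiv:1305.0705.

[9] P. Delplace and G. Montambaux, arXiv:1007.2910.

[10] G. Cáceres-Aravena et al., arXiv:2401.12949.

[11] L. Carlitz, Fibonacci Quart. **13**, 97 (1975).

[12] A. Böttcher and B. Silbermann, "Introduction to Large Truncated Toeplitz Matrices", Springer (1999).

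[13] V. Buslaev and A. Fedotov, St. Petersburg Math. J. **6**, 495 (1995); A. Fedotov and F. Klopp, arXiv:1810.04918.

[14] S. C. Eisenstat and I. C. F. Ipsen, SIAM J. Numer. Anal. **32**, 1972 (1995).

[15] S. Wang et al., Nat. Commun. **7**, 11507 (2016).
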